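\documentclass[aip,jmp,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Ising--Bloch Bifurcation in a Reaction-Diffusion System with Non-linear Inhibitor Diffusion at Arbitrary Diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fronts of a bistable activator--inhibitor system with nonlinear inhibitor diffusion are constructed without assuming a thin interface or equal diffusivities. For every coupling $\kappa<1/3$, every diffusivity $D$ and every odd increasing diffusion law, a standing (Ising) front is shown to exist. A pair of counter-propagating (Bloch) fronts also exists when the activator is fast enough. The constant $1/3$ is optimal for fronts that cross the interface monotonically. For power-law diffusion of Tsallis type with exponent $m$, the limiting bifurcation diagram as $D\to\infty$ is found explicitly. The branches meet at a time-scale ratio of order $D^{-1/(2m)}$, in place of the classical $D^{-1/2}$. The bifurcation is supercritical for $m>1$. It is subcritical for $m<1$, where at least five fronts coexist.
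\end{abstract}

\maketitle

\begin{quotation}
Statement of Purpose:\newline
One bistable medium can carry fronts that move in opposite directions between the same two states. This is well understood when the interface is thin and diffusion is linear. The purpose here is to prove that it happens at any interface width and under any monotone diffusion law, and to determine how the diffusion law changes its onset.
\end{quotation}

\section{Introduction}

In the nonequilibrium Ising--Bloch (NIB) bifurcation, a standing front gives rise to two fronts of opposite velocity.\cite{coullet,hm1,hm2} Mirfayzi\cite{mirfayzi} proposed to combine this mechanism with nonlinear diffusion of the kind that arises in Tsallis statistics,\cite{plastino,tsallis} and reported two additional fronts in such a medium. The front speed in that work comes from a formal thin-interface expansion. Neither the existence of the fronts nor the effect of nonlinear diffusion on the threshold is derived there.

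The rigorous results on counter-propagating fronts that are closest to this problem all use linear diffusion. Rinzel and Terman\cite{rinzel} treated an inhibitor that does not diffuse. Ikeda, Mimura and Nishiura\cite{imn} obtained the global bifurcation diagram for a thin interface. Chirilus-Bruckner, van Heijster and Rademacher\cite{cvr} described the front dynamics when the interface is thin and the coupling weak. Variational methods give standing fronts\cite{ckm} and, for equal diffusivities, travelling fronts.\cite{cch} With equal diffusivities and a sufficiently thin interface, Chen and Choi\cite{chenchoi} obtained fronts in both directions. For general diffusivities the weighted functional used in these papers is not available, and the system has no comparison principle.

Two results are proved below. Theorem \ref{t1} constructs Ising and Bloch fronts for all diffusivities and all monotone diffusion laws, degenerate and singular ones included, in an explicit range of the coupling. The existence of Bloch fronts in this generality appears to be new even for linear diffusion. Theorem \ref{t2} gives the limiting bifurcation diagram for power-law diffusion.

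The construction uses Leray--Schauder degree on a bounded interval, following Berestycki, Nicolaenko and Scheurer\cite{bns} (see also Ref.~\onlinecite{acr}). Treating the speeds in the two equations as separate unknowns is borrowed from thin-interface theory.\cite{imn,hm1} The new ingredient is a lower bound on the slope of the activator that does not depend on the diffusion of the inhibitor.

\section{The Model}

The system is taken in the FitzHugh--Nagumo form, on the line and at zero external field:
\begin{equation}\label{pde}
\tau u_t=u_{xx}+f(u)-\kappa v,\qquad v_t=D\,\Phi(v)_{xx}+u-v,\qquad f(u)=u-u^3 .
\end{equation}
Here $u$ is the activator, $v$ is the inhibitor, and $\tau,\kappa,D>0$. The diffusion law $\Phi$ is any odd increasing homeomorphism of $\R$, and $\beta=\Phi^{-1}$. Put
\[
A=\sqrt{1-\kappa},\qquad M=\sqrt{1+\kappa},\qquad b=1/\sqrt3 .
\]
The states to be connected are $u=v=\pm A$, and $\pm b$ are the turning points of $f$. Except in Theorem \ref{t1}(iv), it is assumed that $0<\kappa<1/3$, so that $\kappa M<f(b)$. Let $g(v)>b$ be the largest root of $f(g)=\kappa v$; it is defined for $|v|\le M$. Let $a\in(0,b)$ solve $f(a)=\kappa A$. Since $f(A/2)>\kappa A$, one has $a<A/2$.

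A \emph{profile} on $[-L,L]$, $0<L\le\infty$, is a solution of
\begin{equation}\label{prof}
\begin{gathered}
u''+\sigma u'+f(u)=\kappa v,\qquad (Dw'+cv)'=v-u,\qquad w=\Phi(v),\\
u(0)=0,\qquad u(\pm L)=v(\pm L)=\pm A,
\end{gathered}
\end{equation}
with $u\in C^2$ and $w,\ Dw'+cv\in C^1$. The boundary values are limits if $L=\infty$. A profile on the line with $\sigma=\tau c$ is a \emph{front} of Eq.~\ref{pde} with speed $c$. A profile is \emph{simple} if $u'>0$ wherever $|u|\le b$, and \emph{weakly simple} if $u'\ge0$ wherever $|u|<b$. No monotonicity is required of the tails. The reflection $(u,v)(x)\mapsto-(u,v)(-x)$ reverses $c$ and $\sigma$, so moving fronts come in pairs.

\begin{theorem}\label{t1}
Let $0<\kappa<1/3$, and let $D$ and $\Phi$ be arbitrary.
\begin{enumerate}
\item[(i)] There is an odd simple front with $c=0$.
\item[(ii)] Every simple profile on the line has $|\sigma|\le2$. For any $c_1<c_2$ there is a set of such profiles that is connected in the locally uniform topology and meets both $c=c_1$ and $c=c_2$.
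\item[(iii)] There is $\tau_1>0$ such that a pair of simple fronts with speeds $\pm c\ne0$ exists for every $\tau<\tau_1$. If $\Phi(v)=v$, one can take $\tau_1=\kappa/(1+D)^2$.
\item[(iv)] If instead $1/3<\kappa<2/(3\sqrt3)$, then (i) fails for some $D$ and $\Phi$.
\end{enumerate}
\end{theorem}

Diffusion of Tsallis type corresponds to $\Phi(v)=|v|^{m-1}v$ with $m>0$. For this law define
\begin{gather}
H(v)=\int_v^A(g(s)-s)\,d\Phi(s),\qquad \gamma=\sqrt{2H(0)},\qquad I=\int_0^A\sqrt{2H(v)}\,dv,\nonumber\\
S(c)=\frac{3\kappa}{4}\int_\R|\gamma x+Ic|^{1/m}\sgn(\gamma x+Ic)\,\sech^2\frac{x}{\sqrt2}\,dx,\label{S}\\
T_0=S'(0)=\frac{3\kappa I}{4m}\,\gamma^{1/m-1}\int_\R|x|^{1/m-1}\sech^2\frac{x}{\sqrt2}\,dx .\nonumber
\end{gather}
Note that $H(v)>0$ for $v\ne A$.

\begin{theorem}\label{t2}
Let $0<\kappa<1/3$ and $\Phi(v)=|v|^{m-1}v$.
\begin{enumerate}
\item[(a)] Let $m>1$. For $T<T_0$ the equation $S(c)=Tc$ has one positive root $c_*$, and for $T\ge T_0$ it has none. Let $\tau=TD^{-1/(2m)}$ and $D\to\infty$. Then the set of speeds of all simple fronts converges in the Hausdorff metric to $\{0,\pm c_*\}$ if $T<T_0$, and to $\{0\}$ if $T\ge T_0$. If instead $\tau\sqrt D$ is fixed at any positive value, Bloch fronts exist for all large $D$.
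\item[(b)] Let $m<1$. For $T>T_0$ the equation $S(c)=Tc$ has one positive root $c_*$, and for $T\le T_0$ it has none. Let $\tau=TD^{-1/(2m)}$ and $D\to\infty$. Then the finite nonzero limits of speeds of simple fronts are exactly $\pm c_*$ if $T>T_0$, and there are none if $T\le T_0$. Moreover, there is $T_1>0$ such that, for each $T>T_0$ and all large $D$, at least five simple fronts coexist whenever
\[
TD^{-1/(2m)}\le\tau\le T_1D^{-1/2}.
\]
\end{enumerate}
\end{theorem}

\medskip\noindent\textbf{Bounds on the profiles.}
The following maximum principle holds at interior points, with the inequalities reversed at local minima:
\begin{equation}\label{mp}
f(u)\ge\kappa v\ \text{ at a local maximum of }u,\qquad v\le u\ \text{ at a local maximum of }v .
\end{equation}
The first statement is immediate. For the second, suppose that $v>u$ at a local maximum $x_0$. Then $Dw'+c(v-v(x_0))$ vanishes at $x_0$ and is strictly increasing near it. This gives $w'>0$ just to the right of $x_0$ if $c\ge0$, and $w'<0$ just to the left if $c<0$. Both are impossible.

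By Eq.~\ref{mp}, $\sup|v|\le\sup|u|=:K$ and $K^3-K\le\kappa K$. Hence every profile satisfies
\begin{equation}\label{sup}
|u|,|v|\le M,\qquad |u''+\sigma u'|\le2f(b)<1 .
\end{equation}
Averaging $Dw'+cv$ over an interval of length $\ell\le L$ gives
\begin{equation}\label{grad}
|w'|\le 2\Phi(M)/\ell+2M(|c|+\ell)/D .
\end{equation}

One algebraic fact is used twice:
\begin{equation}\label{alg}
b\le u_*\le u^*,\quad f(u^*)\ge\kappa u_*,\quad f(u_*)\le\kappa u^*\quad\Longrightarrow\quad u_*=u^*=A .
\end{equation}
Indeed $u^*\ge A$, since otherwise $f(u_*)>\kappa A>\kappa u^*$. If $u_*<u^*$, subtracting the two inequalities gives $u^{*2}+u^*u_*+u_*^2-1\le\kappa$. But the left side is at least $\frac13-\kappa+Ab>\sqrt2/3>\kappa$. So $u_*=u^*$, and the common value is $A$.

In a weakly simple profile, $u$ stays at or above $b$ once it has reached $b$, and similarly on the left. Let $x_+\le L$ be the first point where $u=A$, and let $x_-\ge-L$ be the last point where $u=-A$. These points may be infinite. The first lemma says that the inhibitor cannot overshoot before the activator does.

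\begin{lemma}\label{l1}
In a weakly simple profile, $v\le A$ for $x<x_+$ and $v\ge-A$ for $x>x_-$.
\end{lemma}

\begin{proof}
Suppose that $v>A$ somewhere to the left of $x_+$. There $u<A$, so by Eq.~\ref{mp} $v$ has no local maximum above $A$ in that region. Hence $x_+<L$ and $v(x_+)>A$.

Let $u_*$ and $u^*$ be the infimum and supremum of $u$ on $[x_+,L]$. Equation~\ref{mp} at the global maximum of $v$ gives $A<\max v\le u^*$. It also gives $v\ge u_*$ on $[x_+,L]$, because $v\ge A\ge u_*$ at both ends. The value $u^*$ is attained in the interior, so $f(u^*)\ge\kappa u_*$. Either $u_*=A$ or $u_*$ is attained in the interior, and in both cases $f(u_*)\le\kappa u^*$. Equation~\ref{alg} gives $u^*=A$, a contradiction. The other bound follows by reflection.
\end{proof}

The activator can now be compared with the scalar equation $u''+\sigma u'+f(u)=\kappa A$. Let $u'=p_\sigma(u)>0$, $u<A$, be the branch of the stable manifold of its saddle $u=A$. Thus
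\begin{equation}\label{ps}
p_\sigma'=-\sigma-\frac{f(u)-\kappa A}{p_\sigma},\qquad p_\sigma(A)=0 .
\end{equation}
Let $l(\sigma)\ge-\infty$ be the first zero of $p_\sigma$ to the left of $A$, and set $p_\sigma=0$ beyond it. Since $f>\kappa A$ on $(a,A)$, one has $l(\sigma)\le a$ and $p_\sigma(a)\ge\sigma(A-a)$.

\begin{lemma}\label{l2}
For every $\sigma$, $l(\sigma)+l(-\sigma)<0$.
\end{lemma}

\begin{proof}
Take $\sigma\ge0$ and suppose the contrary. Then $z_\pm=A-l(\pm\sigma)$ satisfy $z_++z_-\le2A$ and $z_\pm\le A+a<3A/2$. For $0<z\le z_\pm$ put
\[
\omega_\pm(z)=p_{\pm\sigma}(A-z)/z,\qquad J_\pm(z)=\int_0^1t\,\omega_\pm(tz)\,dt .
\]
Equation~\ref{ps} and its integral read
\begin{equation}\label{om}
z\omega_\pm\omega_\pm'=N(z)\pm\sigma\omega_\pm-\omega_\pm^2,\qquad \tfrac12\omega_\pm^2=q(z)\pm\sigma J_\pm(z),
\end{equation}
where $N(z)=3A^2-1-3Az+z^2$ and $q(z)=\frac14[(2A-z)^2-2\kappa]$.

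First, $\omega_\pm$ is nonincreasing. To see this, let $Q$ be the right side of the first equation. At a zero of $Q$ one has $Q'=N'<0$. So if $Q(z_0)>0$, then $Q>0$ on $(0,z_0)$. Then $\omega_\pm$ exceeds its initial value $\mu$, which is the positive root of $\mu^2\mp\sigma\mu=N(0)$. This gives $Q<N(z)-N(0)<0$, a contradiction. Hence $J_\pm$ is nonincreasing as well.

Next, $q$ is convex and decreasing on $[0,2A]$, and $\omega_\pm(z_\pm)=0$. Therefore
\begin{equation}\label{key}
\sigma[J_-(z_-)-J_+(z_+)]=q(z_+)+q(z_-)\ge2q(A)=\tfrac12(1-3\kappa)>0 .
\end{equation}
It follows that $\sigma>0$ and $q(z_+)<0<q(z_-)$, so $z_+>z_-$. For $0<t\le1$, Eq.~\ref{om} gives
\[
\tfrac12[\omega_+(tz_+)^2-\omega_-(tz_-)^2]=\sigma[J_+(tz_+)+J_-(tz_-)]-\tfrac14(z_+-z_-)\,t\,[4A-t(z_++z_-)] .
\]
The right side is nonincreasing in $t$, because $z_++z_-\le2A$. It vanishes at $t=1$. Thus $\omega_+(tz_+)\ge\omega_-(tz_-)$ for all $t$, and $J_+(z_+)\ge J_-(z_-)$. This contradicts Eq.~\ref{key}.
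\end{proof}

\begin{lemma}\label{l3}
Every weakly simple profile is simple and has $|\sigma|\le\max(2,2/L)$. If $L\ge1$, there are constants $d_0,R,C>0$, depending only on $\kappa$, such that $|u'|\le C$, $u'\ge d_0$ wherever $|u|\le b$, and $u\sgn x\ge b$ for $|x|\ge R$.
\end{lemma}

\begin{proof}
Consider a critical point of $u$ with $x<x_+$ and $a<u<A$. By Lemma \ref{l1} it has $u''\le\kappa A-f(u)<0$. After such a point $u$ would have to decrease down to $a<b$, which weak simplicity forbids. So $u'=p(u)>0$ on this part of the profile. As long as $p>0$,
\[
p'\le-\sigma-(f(u)-\kappa A)/p .
\]
On $(a,A)$ this gives $(p_\sigma-p)'\ge(f-\kappa A)(1/p-1/p_\sigma)$, which is positive wherever $p_\sigma>p$. A positive difference would therefore persist up to $u=A$, contradicting $p_\sigma(A)=0$. Hence $p\ge p_\sigma$ on $(a,A)$. Ordinary comparison for Eq.~\ref{ps}, in the direction of decreasing $u$, extends this inequality down to $\max(l(\sigma),-A)$.

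By reflection, $u'\ge p_{-\sigma}(-u)$ from $x_-$ until $u$ reaches $\min(-l(-\sigma),A)$. By Lemma \ref{l2} the two ranges of $u$ overlap, and the overlap meets $(-b,b)$. Therefore
\begin{equation}\label{slope}
u'\ge\max\{p_\sigma(u),p_{-\sigma}(-u)\}>0\qquad\text{on }(x_-,x_+).
\end{equation}
Outside this interval $|u|$ cannot touch $b$, by Eq.~\ref{mp} and $\kappa M<f(b)$. So the profile is simple.

Suppose that $\sigma\ge2$. At the point where $u=a$, which lies in $x>0$, one has $u'\ge\sigma A/2$. By Eq.~\ref{sup}, $u''<0$ wherever $u'\ge\sigma A/2$. So this slope bound holds back to $-L$, and $A=u(0)-u(-L)\ge L\sigma A/2$. Together with reflection, this proves the bound on $\sigma$.

For $L\ge1$, Eq.~\ref{sup} now bounds $u'$. Stable manifolds depend continuously on parameters, so the maximum in Eq.~\ref{slope} is lower semicontinuous in $(u,\sigma)$. Its minimum over $|u|\le b$, $|\sigma|\le2$ is the required $d_0$, and any $R\ge b/d_0$ will do.
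\end{proof}

\medskip\noindent\textbf{Construction of the fronts: proof of Theorem \ref{t1}(i) and (ii).}
Fix $1\le L<\infty$ and $s\in[0,1]$. Given $(u,w,\sigma)\in C^1[-L,L]\times C^0[-L,L]\times\R$, put $v=\beta(w)$. Define $(\tilde u,\tilde w,\tilde\sigma)$ by
\[
\tilde u''=-\sigma u'-s(f(u)-\kappa v),\qquad D\tilde w''=-s(cv'+u-v),\qquad\tilde\sigma=\sigma-u(0),
\]
with $\tilde u(\pm L)=\pm A$ and $\tilde w(\pm L)=\pm\Phi(A)$. The second equation is read in distributions. This map is compact and continuous, jointly in $s$ and $c$. Let $\Omega$ be the open set where $|\sigma|<3$, the norms of $u$ and $w$ are below a large constant, and $u'>0$ wherever $|u|\le b$.

For $s>0$, the change of variable $y=\sqrt s\,x$ turns a fixed point in $\overline\Omega$ into a weakly simple profile with parameters $(\sqrt s\,c,\ \sigma/\sqrt s,\ \sqrt s\,L)$. By Lemma \ref{l3} it is simple and has $|\sigma|\le2$. Equation~\ref{sup} bounds its norm. So it does not lie on $\partial\Omega$.

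For $s=0$ the only fixed point has $\sigma=0$, with $u$ and $w$ linear. It is nondegenerate, since $\varphi''=-\hat\sigma A/L$ and $\varphi(\pm L)=\varphi(0)=0$ force $\hat\sigma=0$ and $\varphi=0$. The degree at $s=1$ is therefore $\pm1$ for every $c$.

The Leray--Schauder continuation theorem\cite{ls} says that a compact family of maps with nonzero degree and no fixed point on $\partial\Omega$ has a compact connected set of fixed points joining the two ends of the parameter interval. This gives such a set $\mathcal C_L$ of simple profiles, joining $c=c_1$ to $c=c_2$.

Extend the profiles by constants and let $L\to\infty$. By Lemma \ref{l3} and Eq.~\ref{grad}, the sets $\mathcal C_L$ lie in one compact metric space for the locally uniform topology. A subsequence converges in the Hausdorff metric, and the limit is connected and meets $c=c_1$ and $c=c_2$. Each of its elements solves the differential equations on $\R$, is weakly simple, and has $u\sgn x\ge b$ for $|x|\ge R$.

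It remains to check the limits at infinity. Let $u_*,u^*$ and $v_*,v^*$ be the lower and upper limits at $+\infty$. Each is attained as a global extremum by some limit of translates. Equation~\ref{mp} then gives
\[
u_*\le v_*\le v^*\le u^*,\qquad f(u^*)\ge\kappa v_*,\qquad f(u_*)\le\kappa v^* .
\]
By Eq.~\ref{alg} all four numbers equal $A$. The limit at $-\infty$ follows by reflection, and Lemma \ref{l3} shows that the profile is simple. This proves (ii). The same argument in the space of odd functions, with $c=\sigma=0$, proves (i). \qed

Part (ii) yields a \emph{crossing principle}. Suppose that $\sigma-\tau c$ has one strict sign on all simple profiles on the line with $c=c_1$, and the opposite sign on all those with $c=c_2$. Then a simple front exists with speed in $(c_1,c_2)$. The sign is always negative when $c>2/\tau$.

\medskip\noindent\textbf{Bloch fronts: proof of Theorem \ref{t1}(iii).}
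It suffices to find $c_1>0$ at which $\sigma/c_1$ has a positive lower bound. Take any sequence of simple profiles on the line with $c\to\infty$. The bounded function $Z=v+(D/c)w'$ satisfies $cZ'=v-u$, so
\[
Z(x)=\frac1c\int_x^\infty e^{(x-y)/c}\Big(u+\frac Dc\,w'\Big)dy .
\]
Integration by parts shows that the term in $w'$ is $O(c^{-2})$. Also $Z'=O(1/c)$, and $u\ge b$ for $x\ge R$. Along a subsequence, therefore, $Z$ tends locally uniformly to a constant $\bar v\in[b,M]$, and $v\to\bar v$ in distributions.

The limit of $u$ solves $u''+\sigma u'+f(u)=\kappa\bar v$ and joins the two outer equilibria. It is the Nagumo front, whose speed $\sigma$ has the sign of $\bar v$. Hence $\sigma$ is bounded below by a positive constant for all large $c$, and the crossing principle applies.

Now let $\Phi(v)=v$. The rest states are hyperbolic in Eq.~\ref{prof}, because
\[
|(\xi^2-i\sigma\xi+3A^2-1)(D\xi^2-ic\xi+1)|>1>\kappa\qquad\text{for real }\xi .
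\]
So the derivatives decay exponentially. Multiplying the two equations by $u'$ and $v'$ gives the classical identity\cite{bode} $\sigma\|u'\|^2=\kappa c\|v'\|^2$, in $L^2$ norms. In Fourier variables $\widehat{v'}=\widehat{u'}/(1+D\xi^2-ic\xi)$, so $\int u'v'\ge0$. Differentiating the activator equation then gives
\[
\|u''\|^2=\int f'(u)u'^2-\kappa\int u'v'\le\|u'\|^2 .
\]
The function $t\mapsto[(1+Dt)^2+c^2t]^{-1}$ is convex and decreasing for $t\ge0$, because the quadratic has real negative roots. Apply Jensen's inequality with $t=\xi^2$ and weight $|\widehat{u'}|^2$. For $c>0$ this gives
\begin{equation}\label{lin}
\frac{\kappa}{(1+D)^2+c^2}\le\frac\sigma c<\kappa .
\end{equation}
Taking $c_1$ small completes the proof. \qed

\medskip\noindent\textbf{Optimality of the coupling range: proof of Theorem \ref{t1}(iv).}
Let $1/3<\kappa<f(b)$. Then $\kappa A>\frac13\sqrt{2/3}=\max_{u>0}(u/2-u^3/4)$. Choose $B\in(b,A)$ such that $\kappa B$ also exceeds this number. Take $D=1$ and $\Phi_n(v)=v/n+n(v-B)_+$ for $v\ge0$, extended as an odd function. Suppose that an odd simple standing front exists for every $n$.

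On $x>0$, Eq.~\ref{mp} gives $0\le u,v\le1$. So $|w''|\le1$ and $|w'|\le C\sqrt n$. Let $y_n$ be the last point where $v=B$, and let $x_n$ be the point where $u=b$. For $x>y_n$ one has $|v'|\le Cn^{-1/2}$.

Suppose that $x_n-y_n\to\infty$ along a subsequence. The translates by $x_n$ then converge to a solution of $u''+f(u)=\kappa\bar v$, with constant $\bar v\in[B,1]$ and $u(0)=b$. This solution is nonnegative and nondecreasing on $x<0$, so it tends at $-\infty$ to an equilibrium in $[0,b]$. The only such equilibrium is a centre lying below $b$, which is impossible. Thus $x_n-y_n$ is bounded above.

Now translate by $y_n$. On $x\ge0$ one has $v\to B$, and $u$ converges to a bounded solution of $u''+f(u)=\kappa B$ with $u\ge b$ for large $x$. This solution tends to the saddle $g=g(B)>B$. If it vanished anywhere, conservation of energy would give $\frac12u'^2=g\,(g/2-g^3/4-\kappa B)<0$ there. So it does not vanish, and since $u'$ is uniformly bounded, $y_n$ is bounded away from $0$.

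Since $w\ge0$ on $x\ge0$, $w(y_n)=B/n$ and $|w''|\le1$, it follows that $w'(y_n)$ is bounded. The translates of $w$ therefore converge to a nonnegative function with $w''=B-u$. But $B-u\to B-g<0$ at infinity, a contradiction. \qed

\medskip\noindent\textbf{Front speed under power-law diffusion.}
From here on $\Phi(v)=|v|^{m-1}v$ and $\e=D^{-1/2}$. Constants $C$ depend only on $\kappa$ and $m$.

\begin{lemma}\label{l4}
Along any sequence of simple profiles on the line with $\e\to0$, $c\ge0$ and $\e c\to0$,
\[
\sigma=\e^{1/m}\big[S(c)+o\big((1+c)^{1/m}\big)\big].
\]
\end{lemma}

\begin{proof}
\emph{Step 1: total variation.} Equation~\ref{grad} with $\ell=1/\e$ gives $|w'|\le C\e$. So in any limit of translates $v$ is a constant $\bar v$. By the maximum principle the limit of $u$ is at most $g(\bar v)$, and it equals $g(\bar v)$ if it stays at or above $b$. Translating to a maximum point of $v$ gives $\bar v\le g(\bar v)$. Hence $\sup v\le A+o(1)$, and on the range of $v$
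\[
|g'|=\frac{\kappa}{3g^2-1}\le\frac{\kappa}{2-3\kappa}+o(1)\le\frac12 .
\]

Let $\varphi,\psi$ be continuous on a compact interval. Suppose that $\varphi\le\psi$ at interior local maxima of $\varphi$, and $\varphi\ge\psi$ at interior local minima. Then
\[
\Var\varphi\le\Var\psi+2\sup|\varphi-\psi| .
\]
Indeed, in an alternating sum for $\Var\varphi$ the interior points can be moved to local extrema without decreasing the sum, and $\varphi$ can then be replaced by $\psi$.

By Eq.~\ref{mp} this applies to $(\varphi,\psi)=(v,u)$ on any interval, and to $(u,g(v))$ on $[R,X]$. On the latter interval $\Var u\le\frac12\Var v+C\le\frac12\Var u+C$. Reflection and the bound on $u'$ give $\Var_\R u+\Var_\R v\le C$.

\emph{Step 2: energy identities.} Put $E=u-g(v)$ for $x>0$ and $E=u+g(-v)$ for $x<0$. As measures, $dw'=\e^2(v-u)\,dx-\e^2c\,dv$. Multiply by $w'$, which vanishes at infinity, and integrate:
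\begin{equation}\label{en}
\frac{w'(x)^2}{2\e^2}=
\begin{cases}
H(v(x))+\int_x^\infty Ew'\,dy+c\int_x^\infty w'\,dv,&x\ge0,\\[3pt]
H(-v(x))-\int_{-\infty}^xEw'\,dy-c\int_{-\infty}^xw'\,dv,&x\le0 .
\end{cases}
\end{equation}
For $x\ge R$ the activator equation is $\alpha E=u''+\sigma u'$, where $\alpha=u^2+ug(v)+g(v)^2-1$. The function $\alpha$ is bounded below by a positive constant and has bounded variation. Integrate $u''w'/\alpha$ by parts and use Step 1. For $X\ge R$ this gives
\begin{equation}\label{tail}
\Big|\int_X^\infty Ew'\,dy\Big|\le C\e\Big(\sup_{x\ge X}|u'|+|\sigma|+\e+\e c\Big).
\end{equation}
The same bound holds on the left. So all the integrals in Eq.~\ref{en}, with their prefactors, are $O(\e(1+c))=o(1)$, uniformly in $x$. Equating the two expressions at $x=0$ gives
\begin{equation}\label{match}
\int_0^{v(0)}(g(s)+g(-s))\,d\Phi(s)=\int_\R Ew'\,dy+c\int_\R w'\,dv .
\end{equation}
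Since $g\ge b$, it follows that $|w(0)|\le C\e(1+c)$. Thus $v\to0$ locally uniformly. The limit of $u$ is then the balanced Nagumo front, so $\sigma\to0$ and $u\to U=\tanh(x/\sqrt2)$ in $C^1_{\rm loc}$.

\emph{Step 3: the inhibitor in the interface.} Fix a small $\eta>0$. By Eq.~\ref{en}, eventually $w'\neq0$ at all $x\ge0$ with $|v-A|\ge\eta$. So $v$ increases from $v(0)=o(1)$ to $A-\eta$ and then remains within $\eta$ of $A$. The left side is similar. Use Eq.~\ref{en} and the variation bound, and let $\eta\to0$. This gives
\[
w'/\e\to\gamma\ \text{ locally uniformly},\qquad\int_\R w'\,dv=\e(2I+o(1)).
\]
On $[-X,X]$, $E$ tends to the odd function $U-\sgn x$, so $\int_{-X}^XEw'=o(\e)$. By Step 1, translates of $u'$ by points tending to infinity converge to $0$. Hence $\limsup\,\sup_{|x|\ge X}|u'|$ tends to $0$ as $X\to\infty$, and Eq.~\ref{tail} gives $\int_\R Ew'=o(\e)$.

Since $g(0)=1$, the left side of Eq.~\ref{match} is $2w(0)(1+o(1))$. Therefore, locally uniformly,
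\begin{equation}\label{inner}
w(x)=\e(\gamma x+Ic)+o(\e(1+c)).
\end{equation}
With $\delta=(\e(1+c))^{1/m}\to0$, one also has $|v(x)|\le C\delta(1+|x|)^{1/m}$ on $\R$.

\emph{Step 4: solvability.} The difference $\varphi=u-U$ satisfies
\begin{equation}\label{phi}
\varphi''+\sigma u'-\alpha_1\varphi=\kappa v,\qquad\alpha_1=u^2+uU+U^2-1,\qquad\varphi(0)=0 .
\end{equation}
Enlarge $R$ so that $\alpha_1\ge\frac12$ for $|x|\ge R$, and put $n=|\sigma|+\max_{|x|\le R}|\varphi|$. Comparison with $\cosh(x/2)$ gives $|\varphi|\le C(n+\delta)\cosh(x/2)$.

Suppose that $n/\delta\to\infty$ along a subsequence. Then $(\varphi,\sigma)/n$ has a nonzero limit satisfying
\[
\hat\varphi''+f'(U)\hat\varphi+\hat\sigma U'=0,\qquad\hat\varphi(0)=0,\qquad|\hat\varphi|\le C\cosh(x/2).
\]
Testing with $U'$ gives $\hat\sigma=0$. The growth bound then makes $\hat\varphi$ a multiple of $U'$, so $\hat\varphi=0$. This contradiction shows that $n=O(\delta)$.

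Finally, test Eq.~\ref{phi} with $U'$:
\[
\sigma\int u'U'=\kappa\int vU'+\int(u+2U)\varphi^2U'=\kappa\int vU'+O(\delta^2).
\]
Here $\int u'U'\to2\sqrt2/3$ and $U'=2^{-1/2}\sech^2(x/\sqrt2)$. The lemma follows from $v=\beta(w)$, Eq.~\ref{inner} and dominated convergence.
\end{proof}

\medskip\noindent\textbf{The bifurcation diagram: proof of Theorem \ref{t2}.}
The function $S$ is odd. With $r=Ic/\gamma>0$, $S''(c)$ is a positive multiple of
\[
\int_0^\infty(-U''(t))\,\big[\,|r+t|^{1/m-1}-|r-t|^{1/m-1}\big]\,dt ,
\]
and $-U''>0$ for $t>0$. So on $c>0$, $S$ is strictly concave if $m>1$ and strictly convex if $m<1$. Also $S(c)\sim(3\kappa/\sqrt2)(Ic)^{1/m}$ as $c\to\infty$. Hence $S(c)/c$ decreases from $T_0$ to $0$ if $m>1$, and increases from $T_0$ to $\infty$ if $m<1$. This proves the statements about roots.

Let $\tau=T\e^{1/m}$. By Lemma \ref{l4}, every finite limit of speeds solves $S(c)=Tc$. Conversely, $S(c)-Tc$ changes sign at $c_*$. The crossing principle on small intervals about $c_*$ then gives fronts whose speeds tend to $c_*$. The speed $0$ occurs by Theorem \ref{t1}(i).

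Let $m>1$. Any front with $c\ge0$ has $c\le2/\tau$, so $\e c\le2\e^{1-1/m}/T\to0$. Lemma \ref{l4} therefore applies to all simple fronts. It gives $Tc=O((1+c)^{1/m})$, so the speeds are bounded, and the Hausdorff convergence follows. If instead $\tau/\e$ is fixed, then at $c=1$ one has $\sigma\sim S(1)\e^{1/m}\gg\tau$. The crossing principle gives Bloch fronts. This proves (a).

Let $m<1$. Lemma \ref{l4} holds for every sequence, so its error is uniformly small when $\e$ and $\e c$ are small. Hence there are $\delta_0,\sigma_1>0$ such that $\sigma\ge\sigma_1$ for all simple profiles with $c=\delta_0/\e$, once $D$ is large. Choose $T_1<\sigma_1/\delta_0$ and fix $c_0\in(0,c_*)$. For $T\e^{1/m}\le\tau\le T_1\e$ and large $D$, the quantity $\sigma-\tau c$ is negative at $c_0$, positive at $\delta_0/\e$, and negative at $3/\tau>\delta_0/\e$. This gives two distinct positive speeds. Their reflections and the standing front bring the total to five. \qed

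\section{Discussion}

For linear diffusion the formulas agree with the known limits. At $m=1$, Eq.~\ref{S} gives $S(c)=T_0c$ with $T_0=3\kappa I/\sqrt2$. Replacing $g$ by its tangent line $1-\kappa v/2$ gives $\tau\sqrt D=3\kappa/[2\sqrt2\,(1+\kappa/2)^{3/2}]$ at threshold, which is the expression of Hagberg and Meron\cite{hm1,hm2} in the present units. At the other extreme, Eq.~\ref{lin} excludes moving fronts for $\tau\ge\kappa$. The bound $\tau_1=\kappa/(1+D)^2$ is therefore sharp as $D\to0$.

The new scale comes from Eq.~\ref{inner}. Across the interface it is $\Phi(v)$ that is nearly linear, so $v$ itself has size $D^{-1/(2m)}$ there. A moving front displaces the zero of $v$ by a distance $Ic/\gamma$, and the activator responds to a weighted average of the displaced profile. For $m\ne1$ the threshold thus depends on the shape of the activator inside the interface, and it cannot be recovered by setting the interface width to zero. For $m<1$ the ends of the five-front window have ratio of order $D^{(1-m)/(2m)}$, which is unbounded. A change of bifurcation type caused by nonlinear diffusion has also been found, by local analysis, in a free boundary model of cell motion.\cite{bkl}

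The results concern existence and speeds. Stability and uniqueness are not proved, and the words supercritical and subcritical refer to the direction of the limiting branch. Theorem \ref{t2}(a) does not exclude moving fronts whose speeds tend to zero as $D\to\infty$. The constant $1/3$ is optimal for simple fronts when all diffusion laws are allowed; a particular law may permit a larger coupling. External fields and the interaction of a front with walls or defects are not treated.

\section{Conclusion}

Ising and Bloch fronts were constructed for every diffusivity and every odd increasing diffusion law, in the optimal coupling range $\kappa<1/3$. For power-law diffusion the limiting bifurcation diagram is $S(c)=\tau D^{1/(2m)}c$, with $S$ given by Eq.~\ref{S}. Linear diffusion separates a supercritical bifurcation for $m>1$ from a subcritical one for $m<1$.

\end{document}
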